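# Delocalization and Logarithmic Spreading in the Fibonacci Kicked Rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum rotator kicked at Fibonacci intervals $A,B$ has no localized phase when $(A-B)/2\pi$ is irrational. For every non-zero kick strength and almost every magnetic flux, part of the wave-packet escapes to infinite momentum; on average over the flux, at least one half does. For weak kicks we also determine the law of spreading over a stretched-exponentially long time. At a typical flux, the maximal width reached in $t$ kicks of strength $k$ is $k\log t$, up to powers of $\log\log t$. Both results follow from an exact identity: the commutator conserved by the Fibonacci recursion is a critical kicked Harper operator.

## I. Introduction

Under periodic kicks, quantum interference typically arrests the excitation of a rotator [1]. This has been proved for weak kicks [2], and recently at all couplings for a nearest-neighbour version of the associated lattice model [3]. It is natural to ask whether localization survives when the kicks are ordered but not periodic [4].

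Casati, Mantica and Shepelyansky [5] studied this question for two time intervals arranged in the Fibonacci sequence. Their computations, which reach $10^{12}$ kicks and are averaged over a magnetic flux, show diffusion for kick strengths $k\gtrsim2$. Below this value the width was fitted by $t^\beta$, with $\beta\sim k^{2/3}$. They concluded that localization never occurs, and noted an analogy with the kicked Harper model.

To our knowledge none of these findings has been proved. Later work on Fibonacci rotators and spin chains found long quasi-localized transients, by numerical and formal perturbative methods [6,7]. There are ergodicity theorems for Fibonacci and Thue–Morse drives [8,9], but they concern almost every pair of matrices in finite dimension, and say nothing about a prescribed pair of operators on an infinite lattice.

Here we obtain two rigorous results for the model of [5]. The first is the absence of localization at infinite time, for every $k>0$ and almost every flux. The second is a sharp law for weak kicks. Over a time longer than any power of $1/k$, the spreading is logarithmic, and no power law describes it.

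The next section defines the model, states the results, and turns the Harper analogy into an identity. Section III proves delocalization, and Section IV the logarithmic law. The Conclusions compare the results with those of [5] and list what remains open.

## II. The Dynamical System and Its Invariant

Let $e_m$, $m\in\mathbb Z$, be the normalized eigenstates of $\hat m=-i\partial_\theta$. For $k>0$ and a real flux $\phi$, put
$$
K=e^{-ik\cos\theta},\qquad R_T=e^{-iT(\hat m+\phi)^2/2},\qquad U_T=KR_T .
$$
Fix $A,B>0$ and let $h=A-B$. The words $\sigma_0=B$, $\sigma_1=A$, $\sigma_{n+1}=\sigma_n\sigma_{n-1}$ converge to the sequence $\tau_1\tau_2\ldots=ABAAB\ldots$. The word $\sigma_n$ has $F_n$ letters, with $F_0=F_1=1$, and we call $T_n$ the sum of its letters. Both grow like $g^n$, where $g=(1+\sqrt5)/2$.

We count time in kicks. The evolution and the moments of the wave-packet are
$$
W(t)=U_{\tau_t}\cdots U_{\tau_1},\qquad \nu_\alpha(t)=\sum_m|m|^\alpha\,|(e_m,W(t)e_0)|^2 .
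$$

**Theorem 1.** *Let $k>0$ and let $h/2\pi$ be irrational. There is a function $\mu(\phi)$ such that*
$$
\mu(\phi)>0\ \text{ for almost every }\phi,\qquad \liminf_{\Phi\to\infty}\frac1\Phi\int_0^\Phi\mu(\phi)\,d\phi\ge\frac12 ,
$$
*with the following property. For each $\phi$ there is a set of times of density one along which*
$$
\liminf_{t\to\infty}\sum_{|m|>L}|(e_m,W(t)e_0)|^2\ge\mu(\phi)\quad\text{for every }L .
$$
*In particular, for almost every $\phi$, all moments $\nu_\alpha$ with $\alpha>0$ tend to infinity along this set.*

The choice of [5] is $A=2\pi/\lambda$, $B=2\pi/\lambda^2$, with $\lambda^3=\lambda+1$. It is covered, because $\lambda$ has degree three.

**Theorem 2.** *Let $A\ne B$, and put $\ell(t)=\max_{s\le t}\nu_2(s)^{1/2}$. For every $\delta>0$ there is $t_0=t_0(\delta,A,B)$ such that, whenever $t_0\le t\le\exp(k^{-1/40})$,*
$$
\frac{k\log t}{(\log\log t)^4}\le\ell(t)\le k\log t\,(\log\log t)^4
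$$
*for all $\phi\in[0,1]$ outside a set of measure at most $\delta$.*

The exceptional set may depend on $k$ and $t$. The exponent $1/40$ has not been optimized.

Both proofs start from the same algebra. Set $\mathcal U_0=U_B$ and $\mathcal U_n=W(F_n)$ for $n\ge1$. The concatenation rule gives, for $n\ge1$,
$$
\mathcal U_{n+1}=\mathcal U_{n-1}\mathcal U_n,\qquad W(F_n+t)=W(t)\,\mathcal U_n\quad(0\le t<F_{n-1}).\tag{1}
$$
By the first relation, $\mathcal U_n\mathcal U_{n+1}\mathcal U_n^{-1}\mathcal U_{n+1}^{-1}$ is the inverse of the same expression at $n-1$. Hence
$$
\mathcal U_n\mathcal U_{n+1}=\Gamma^{(-1)^n}\,\mathcal U_{n+1}\mathcal U_n,\qquad \Gamma=U_BU_AU_B^{-1}U_A^{-1}.\tag{2}
$$
This classical identity underlies the invariant of the Fibonacci trace map [10].

For the rotator, the free rotations commute with each other, so that
$$
\Gamma=K\,(R_BKR_{-B})(R_AK^{-1}R_{-A})\,K^{-1}=VHV^{-1},\tag{3}
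$$
where
$$
V=KR_{(A+B)/2},\qquad H=e^{-ik(u+u^{-1})/2}\,e^{ik(v+v^{-1})/2}.
$$
Here, with $S=e^{i\theta}$, $p=\hat m+\phi$ and $Z=e^{ihp/2}$,
$$
u=R_{-h/2}SR_{h/2}=e^{ih/4}SZ,\qquad v=R_{h/2}SR_{-h/2}=e^{-ih/4}SZ^{-1}.
$$
Since $uv=e^{ih}vu$, the operator $H$ is a kicked Harper operator with equal couplings and Planck constant $h$. It appears in the representation known from the resonant double kicked rotor [11].

Expanding (3) to first order in $k$ gives, for the matrix elements in the basis $e_m$,
$$
\|\Gamma-1\|\le2k,\qquad |\Gamma_{\pm1,0}|=k\,\Big|\sin\frac{h(2\phi\pm1)}4\Big|+O(k^2).\tag{4}
$$
The same holds for $\Gamma^{-1}$.

## III. Escape of an Initially Localized Wave-function

We shall use the RAGE theorem for a unitary operator $H$ [12]. Vectors in the closed span of its eigenvectors have precompact orbits. If $\xi$ lies in the continuous subspace and $Y$ is compact, then $\|YH^j\xi\|^2$ tends to zero in Cesàro mean.

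### A. The commutator controls escape

The Fibonacci drive has no Floquet operator, but $\Gamma$ can take its place. The use of a recursion for time averages, together with a monotone Hilbert–Schmidt norm, follows [8,9]. We write $\|\cdot\|_2$ for this norm.

**Lemma 1.** *Let $U_A,U_B$ be any two unitary operators and $\Pi$ a projection of finite rank. Define*
$$
M_n=\frac1{F_n}\sum_{0\le t<F_n}W(t)^*\Pi W(t).
$$
*Then, with an absolute constant $C$,*
$$
\sum_{n\ge1}\|[M_n,\Gamma]\|_2^2\le C\operatorname{Tr}\Pi .\tag{5}
$$
*If $\psi$ lies in the continuous subspace of $\Gamma$, then $\|\Pi W(t)\psi\|^2\to0$ in Cesàro mean.*

*Proof.* Put $q_n=F_{n-1}/F_{n+1}\in[\frac13,\frac12]$ and $\Delta_n=M_n-\mathcal U_n^*M_{n-1}\mathcal U_n$. By (1),
$$
M_{n+1}=(1-q_n)M_n+q_n\,\mathcal U_n^*M_{n-1}\mathcal U_n=M_n-q_n\Delta_n .
$$
The numbers $x_n=\|M_n\|_2^2\le\operatorname{Tr}\Pi$ therefore satisfy
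$$
x_{n+1}=(1-q_n)x_n+q_nx_{n-1}-q_n(1-q_n)\|\Delta_n\|_2^2 .
$$
Let $y_n=\max(x_n,x_{n-1})$. Using this identity twice gives $y_{n+2}\le y_n-\frac19\|\Delta_n\|_2^2$. Hence $\sum\|\Delta_n\|_2^2\le18\operatorname{Tr}\Pi$.

We also have
$$
\|M_{n+1}-M_n\|_2\le\|\Delta_n\|_2,\qquad \|[M_n,\mathcal U_n]\|_2\le\|\Delta_n\|_2+\|M_n-M_{n-1}\|_2 .
$$
So the squared norms of $[M_n,\mathcal U_n]$ and of $[M_n,\mathcal U_{n+1}]$ have sum $O(\operatorname{Tr}\Pi)$. By (2), $\Gamma$ is a product of four factors $\mathcal U_n^{\pm1},\mathcal U_{n+1}^{\pm1}$. This proves (5).

Every weak limit point of $M_n$ in the Hilbert–Schmidt class is thus a compact self-adjoint operator commuting with $\Gamma$. Its non-zero eigenspaces are finite-dimensional and $\Gamma$-invariant, so it annihilates the continuous subspace of $\Gamma$. Consequently $(\psi,M_n\psi)\to0$. For $F_{n-1}<J\le F_n$, the average of $\|\Pi W(t)\psi\|^2$ over $t<J$ is at most $2(\psi,M_n\psi)$. ∎

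We define $\mu(\phi)=\|\psi_c\|^2$, where $\psi_c$ is the projection of $e_0$ on the continuous subspace of $\Gamma$. Let $\Pi_L$ project on $|m|\le L$. By Lemma 1, $\sum_L2^{-L}\|\Pi_LW(t)\psi_c\|^2$ tends to zero in Cesàro mean, hence along a set of density one. Along this set,
$$
\|\Pi_LW(t)e_0\|\le\sqrt{1-\mu}+o(1)\quad\text{for every }L.
$$
This is the dynamical assertion of Theorem 1. It remains to bound $\mu$ from below.

### B. Absence of flat bands

Assume that $h/2\pi$ is irrational. We treat all fluxes together by regarding $p$ as a real variable:
$$
L^2(\mathbb R,dp)=\int_{[0,1)}^\oplus\ell^2(\mathbb Z+\phi)\,d\phi,\qquad (S\psi)(p)=\psi(p-1).
$$
All the operators of Section II act on this space and preserve its fibres.

We need some standard facts [13] about the von Neumann algebra $\mathcal M$ generated by $S$ and $Z$. It consists of the bounded operators that preserve the fibres and commute with translation by $4\pi/h$. It is a finite factor. Its unique normalized trace, $\operatorname{tr}Y$, is the mean of the periodic function $Y(p,p)$, the diagonal matrix element at site $p$. In particular, automorphisms of $\mathcal M$ preserve the trace. The projection on the intersection of two ranges obeys
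$$
\operatorname{tr}(P_1\wedge P_2)\ge\operatorname{tr}P_1+\operatorname{tr}P_2-1 .\tag{6}
$$
For a subset $I$ of the circle, $1_I(u)$ denotes the spectral projection of $u$. Its trace is $|I|/2\pi$, because $\operatorname{tr}u^j=0$ for $j\ne0$. The same holds for $v$.

**Lemma 2.** *If $I$ is an arc with $\pi<|I|<2\pi$, then for all $\xi\in L^2(\mathbb R)$,*
$$
\|\xi\|\le C_I\big(\|1_I(u)\xi\|+\|1_I(v)\xi\|\big).
$$

*Proof.* We use Beurling's sampling theorem [14]. If a separated set $\Lambda\subset\mathbb R$ has lower uniform density greater than $b/2\pi$, then $\|f\|_{L^2}^2\le C\sum_{x\in\Lambda}|f(x)|^2$ for every $f\in L^2$ whose Fourier transform is supported in an interval of length $b$.

A linear canonical transformation turns $u$ into multiplication by $e^{ix}$ and $v$ into translation by $h$. Consider these operators on $\ell^2(x+h\mathbb Z)$. The set $\Lambda=\{j:x+jh\in I \bmod 2\pi\}$ has uniform density $|I|/2\pi$. A sequence in the range of $1-1_I(v)$ consists of the integer samples of a function of equal norm, with spectrum in an interval of length $2\pi-|I|<|I|$. Such a sequence therefore satisfies $\|\xi\|\le C\|1_I(u)\xi\|$.

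Splitting a general sequence with $1_I(v)$, we obtain the stated inequality on $\ell^2(x+h\mathbb Z)$. Its best constant is a finite measurable function of $x$ with periods $2\pi$ and $h$, so it is constant almost everywhere. Integration over $x$ completes the proof. ∎

**Lemma 3.** *The operator $H$ has no eigenvalue on $L^2(\mathbb R)$.*

Irrationality matters here, since flat bands do occur at rational $h/2\pi$ [15]. The proof uses complex phases, in the spirit of Herman and Avila, and Brown's subharmonicity of the determinant in a finite factor [16].

*Proof.* Fix $|\rho|=1$. Put $f(z)=e^{ik(z+1/z)/2}$ and
$$
Y(z)=f(e^{iz}v)-\rho f(e^{iz}u).
$$
This is an entire function with values in $\mathcal M$, and $\ker Y(0)=\ker(H-\rho)$. Let $d(y)$ be the trace of the projection on $\ker Y(iy)$.

We first show that $d$ is constant. For $a>0$, differentiation gives
$$
\partial_z\partial_{\bar z}\operatorname{tr}\log(a+Y^*Y)=a\operatorname{tr}\big[(a+Y^*Y)^{-1}Y'^*(a+YY^*)^{-1}Y'\big]\ge0 .
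$$
For real $x$, conjugation by $e^{ixp}$ is an automorphism of $\mathcal M$ taking $Y(z)$ to $Y(z+x)$. So $\operatorname{tr}\log(a+Y^*Y)$ depends only on $y=\operatorname{Im}z$, and is convex in $y$. Dividing by $\log(1/a)$ and letting $a\to0$ shows that $-d(y)$ is convex. Being bounded on $\mathbb R$, it is constant.

Now take $y$ large. For small $\eta>0$, let $I_+=(\eta,\pi-\eta)$ and $I_-=-I_+$, and let $I_0$ be the rest of the circle, of length $4\eta$. We have
$$
|f(e^{-y}e^{i\vartheta})|=e^{k\sin\vartheta\sinh y}.
$$
This is at least $1/\delta$ on $I_+$ and at most $\delta$ on $I_-$, where $\delta=e^{-k\sin\eta\sinh y}$.

Suppose that $Y(iy)\xi=0$ and $1_{I_0}(u)\xi=1_{I_0}(v)\xi=0$. Put $\xi'=f(e^{-y}v)\xi=\rho f(e^{-y}u)\xi$. Then
$$
\|1_{I_+\cup I_0}(u)\xi\|\le\delta\|\xi'\|,\qquad \|1_{I_-\cup I_0}(u)\xi'\|\le\delta\|\xi\|,
$$
and likewise with $v$ in place of $u$. Both arcs $I_\pm\cup I_0$ are longer than $\pi$. Lemma 2 gives $\|\xi\|\le C_\eta\delta\|\xi'\|\le C_\eta^2\delta^2\|\xi\|$, so $\xi=0$ when $y$ is large.

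By (6), $d(y)\le\operatorname{tr}1_{I_0}(u)+\operatorname{tr}1_{I_0}(v)=4\eta/\pi$. Since $d$ is constant and $\eta$ is arbitrary, $d(0)=0$. ∎

### C. Duality

Lemma 3 still allows eigenvalues in each fibre, provided they vary with $\phi$. We restrict these by self-duality, an idea familiar from the critical almost Mathieu operator [17]. The arguments used there rely on a second-order difference equation, whereas $H$ has infinite range.

The unitary Fourier transform
$$
(\mathcal F\psi)(p)=\sqrt{|h|/4\pi}\int e^{ihpq/2}\psi(q)\,dq
$$
satisfies $\mathcal FS=Z\mathcal F$ and $\mathcal FZ=S^{-1}\mathcal F$. Conjugation by $\mathcal F$ is therefore an automorphism of $\mathcal M$. It sends $u$ to $v^{-1}$ and $v$ to $u$, and hence $H$ to $H^{-1}$.

Let $P$ act in each fibre as the projection on the closed span of the eigenvectors of $H$ in that fibre. This family is measurable by the RAGE theorem. It commutes with translation by $4\pi/h$ because $H$ does. Thus $P\in\mathcal M$.

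**Lemma 4.** $P\mathcal FP=0$.

*Proof.* Take $\xi,\xi'$ in the range of $P$, and let $\chi_L$ be the indicator of $|p|\le L$. Precompactness of the orbits in each fibre, with dominated convergence, gives
$$
\sup_{j\in\mathbb Z}\|(1-\chi_L)H^j\xi\|\to0\qquad(L\to\infty),
$$
and the same for $\xi'$. Therefore, uniformly in $j$,
$$
(\xi,\mathcal F\xi')=(H^j\xi,\mathcal FH^{-j}\xi')=(\chi_L\mathcal F^*\chi_LH^j\xi,\,H^{-j}\xi')+o(1)\qquad(L\to\infty).
$$
The operator $\chi_L\mathcal F^*\chi_L$ is compact on $L^2(\mathbb R)$, where $H$ has purely continuous spectrum by Lemma 3. The last scalar product thus has Cesàro limit zero in $j$. Now let $L\to\infty$. ∎

*End of the proof of Theorem 1.* The state $e_0$ at flux $\phi$ is the site $p=\phi$ of its fibre. By (3),
$$
1-\mu(p)=(VPV^{-1})(p,p).
$$

We begin with the mean. By Lemma 4, the projections $P$ and $\mathcal FP\mathcal F^{-1}$ are orthogonal. They have equal trace, so $\operatorname{tr}P\le\frac12$. Let $\chi$ be the indicator of $[0,\Phi)$. In each fibre, $\|[V^{-1},\chi]\|_2\le k\|[\cos\theta,\chi]\|_2\le k$. With Hilbert–Schmidt norms taken in the fibres,
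$$
\int_0^\Phi(1-\mu)\,dp=\int_0^1\|PV^{-1}\chi\|_2^2\,d\phi\le\int_0^1(\|P\chi\|_2+k)^2d\phi=\Phi\operatorname{tr}P+O(\sqrt\Phi).
$$
This proves the bound on the mean of $\mu$.

Next suppose that $\mu=0$ on a set $E$ of positive measure. Then $V^{-1}L^2(E)$ lies in the range of $P$, and Lemma 4 gives $1_EV\mathcal FV^{-1}1_E=0$.

Write $K=\sum_m\kappa_mS^m$. The Bessel coefficients obey $|\kappa_m|\le(k/2)^{|m|}/|m|!$. With $T=(A+B)/2$, the integral kernel of $V\mathcal FV^{-1}$ is a constant multiple of
$$
\sum_{m,m'}\kappa_m\bar\kappa_{m'}\exp\frac i2\Big[-T(p-m)^2+h(p-m)(q-m')+T(q-m')^2\Big].
$$
On bounded subsets of $\mathbb C^2$ the exponentials are $O(e^{C(|m|+|m'|)})$, so the kernel is entire. It vanishes almost everywhere on $E\times E$, hence identically. This is impossible for a unitary operator. ∎

Theorem 1 extends to the amplitude-modulated rotator of [6]. There $U_A=R_TK_1$ and $U_B=R_TK_2$, with kick strengths $k_1\ne k_2$. One finds $\Gamma=VHV^{-1}$ with $k=k_1-k_2$, $h=-T$ and $V=R_TK_2R_{T/2}$. The sign of $k$ only exchanges $I_+$ and $I_-$, so the proof applies whenever $T/2\pi$ is irrational.

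### D. A bound valid at every flux

**Proposition.** *Let $h\notin2\pi\mathbb Z$. There are $c,C>0$, depending only on $h$, such that the following holds for all small $k$ and every $\phi$. The probability of not being in $e_0$, averaged over $t<F_n$, is at least $c$ for all but at most $Ck^{-2}$ values of $n$.*

*Proof.* Take $\Pi=\Pi_0$ in Lemma 1. The averaged probability is $a_n=1-(e_0,M_ne_0)$, and $\|M_n-\Pi\|_2^2\le2a_n$. By (4),
$$
\|[\Pi,\Gamma]\|_2^2=2(1-|\Gamma_{00}|^2)\ge2k^2\big(1-|\cos(h/2)|\big)-O(k^3),
$$
while $\|[M_n-\Pi,\Gamma]\|_2\le4k\sqrt{2a_n}$. If $c$ is small, each $n$ with $a_n<c$ contributes at least a fixed multiple of $k^2$ to the sum (5). ∎

## IV. Logarithmic Spreading in Large Time Dynamics

We now prove Theorem 2. A direct expansion in $k$ is of no use, because its errors grow with the number of kicks. We shall use (2) to obtain errors that grow only with the number of Fibonacci generations.

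Since $\ell$ is monotone, it suffices to consider $t=F_N$, with $N\to\infty$ and $k=O(N^{-40})$. We show that, outside a set of fluxes of measure $o(1)$,
$$
c\,kN(\log N)^{-7/2}\le\ell(F_N)\le C\,kN(\log N)^3 .\tag{7}
$$
All constants in this section depend only on $A$ and $B$. Set
$$
\gamma=N^{-9},\qquad w=N/\gamma^2=N^{19},\qquad \varepsilon=kw .
$$
Then $\varepsilon=O(N^{-21})$, $kw^2=O(N^{-2})$ and $\varepsilon^2=O(kN^{-2})$.

### A. Non-resonant fluxes

Replace $\cos\theta$ by its compression to $|m|\le N$. In the rest of this section $K$, $W$, $\mathcal U_n$ and $\Gamma$ denote the resulting unitary matrices, for which (1), (2) and (4) still hold. The symbols $\nu_2$ and $\ell$ continue to refer to the full rotator.

Let $\|Y\|_w$ be the largest row or column sum of the numbers $w^{|m-m'|}|Y_{mm'}|$. This norm is submultiplicative, dominates the operator norm, and equals one on diagonal unitaries. We have $\|K^{\pm1}-1\|_w=O(\varepsilon)$ and $\|\Gamma^{\pm1}-1\|_w=O(\varepsilon)$.

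Call $\phi$ *$n$-good* if each of $\mathcal U_1,\dots,\mathcal U_n$ has simple eigenvalues at mutual distance at least $\gamma$. Every flux is $0$-good. "Good" will mean $N$-good.

**Lemma 5.** *If $\phi$ is $n$-good, $n\le N$, and $t\le F_{n+1}$, then $\|W(t)-D\|_w=O(kw^2)$ for some diagonal unitary $D$.*

*Proof.* We begin with a perturbative step. Let $Y=Y_d+Y_o$ be split into its diagonal and off-diagonal parts. Suppose that its eigenvalues are $\gamma$-separated and that $\|Y_o\|_w=O(\varepsilon/\gamma)$, which is $o(\gamma)$.

By Gershgorin's theorem, each eigenvalue is within $o(\gamma)$ of a diagonal entry. Different eigenvalues require different entries, so the entries of $Y_d$ are $\gamma/2$-separated. Consider the equation
$$
[Y_d,Q]=(1+Q)\operatorname{diag}\big(Y_o(1+Q)\big)-Y_o(1+Q)
$$
for an off-diagonal matrix $Q$. On such matrices the inverse of $[Y_d,\cdot\,]$ has norm at most $2/\gamma$. The contraction principle gives a solution with $\|Q\|_w=O(\varepsilon/\gamma^2)$, and $(1+Q)^{-1}Y(1+Q)$ is diagonal.

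We now construct $G_0=1$ and $G_{i+1}=G_i(1+Q_i)$ so that
$$
\mathcal U_i=G_iD_iG_i^{-1}\quad(1\le i\le n),\qquad \|Q_i\|_w=O(\varepsilon/\gamma^2),
$$
with $D_i$ diagonal unitary. Since $N\varepsilon/\gamma^2=kw^2=o(1)$, these bounds keep $\|G_i^{\pm1}\|_w\le2$, and the constants do not depend on $i$.

The perturbative step applies directly to $\mathcal U_1$. Given $G_i$, let $Y=G_i^{-1}\mathcal U_{i+1}G_i$. By (1), $\|\mathcal U_{i+1}\|_w=O(1)$. By (2),
$$
[D_i,Y]=G_i^{-1}(\Gamma^{\pm1}-1)\,\mathcal U_{i+1}\mathcal U_iG_i
$$
has weighted norm $O(\varepsilon)$. The entries of $D_i$ are $\gamma$-separated, so $\|Y_o\|_w=O(\varepsilon/\gamma)$. The perturbative step then yields $Q_i$.

For $t\le2$ the lemma is immediate. Otherwise, repeated use of (1) gives
$$
W(t)=\mathcal U_{n_r}\cdots\mathcal U_{n_1},\qquad n\ge n_1>\dots>n_r\ge1 .\tag{8}
$$
Insert $\mathcal U_i=G_iD_iG_i^{-1}$. Because the indices are monotone, after cancellation only diagonal unitaries and at most $2n$ factors $(1+Q_i)^{\pm1}$ remain. This proves the lemma. ∎

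For the matrices $W=W(t)$ of Lemma 5, the off-diagonal part and the commutator $[\hat m,W]$ have operator norm $O(\varepsilon)$. By unitarity, $|W_{mm}|=1-O(\varepsilon^2)$. Moreover $|W_{m0}|=O(kw^{2-|m|})$ for $m\ne0$.

The last bound controls the truncation. By Duhamel's formula, each kick adds to the difference between the full and truncated packets a vector $\xi$ with $\|\xi\|+\|\hat m\xi\|=O(kNw^{-N})$. The commutator of $\hat m$ with a full kick has norm $k$. After $t\le F_N\le2^N$ kicks, the error in $\nu_2^{1/2}$ is therefore $O(kNt^2w^{-N})=o(k)$. For good $\phi$ and $t\le F_N$ we obtain
$$
\nu_2(t)^{1/2}=\big(|W(t)_{1,0}|^2+|W(t)_{-1,0}|^2\big)^{1/2}+O(k).\tag{9}
$$

### B. Distribution of the phases

For a unitary matrix $Y$ define
$$
\omega(Y)=\overline{Y_{11}}\,Y_{00},\qquad \zeta(Y)=\overline{Y_{11}}\,Y_{10}.
$$
Write $\omega_n=\omega(\mathcal U_n)$, $\zeta_n=\zeta(\mathcal U_n)$ and $X_n=(\omega_n,\omega_{n+1})$. Put $n_0=\lceil30\log N\rceil$, so that $g^{n_0}\ge N^{14}$.

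For a function $f$ on the closed unit bidisc, let $\|f\|_{\rm Lip}$ be its supremum norm plus its Lipschitz constant. Let $\langle f\rangle$ be its mean on the torus $|\omega|=|\omega'|=1$.

**Lemma 6.**

*(a) The fluxes in $[0,1]$ that are not good have measure $O(N^{-6})$.*

*(b) For $1\le n\le N$, the good fluxes in $[0,1]$ with $|1-\omega_n|<x$ have measure $O(x+\varepsilon)$.*

*(c) For $1\le n'\le n-n_0$ and $n\le N$,*
$$
\int_0^1f_1(X_{n'})f(X_n)\,d\phi=\langle f\rangle\int_0^1f_1(X_{n'})\,d\phi+O\big(N^{-6}\|f\|_{\rm Lip}\|f_1\|_{\rm Lip}\big).
$$

*Proof.* Let $\phi_0$ be $(n-1)$-good. Changing the flux by $s$ multiplies $R_T$ by $e^{-isT\hat m}$ and by a scalar phase. Up to such a phase,
$$
\mathcal U_n(\phi_0+s)=\mathcal U_n(\phi_0)\prod_{j=F_n}^{1}\exp\big(-is\tau_j\,W(j-1)^*\hat m\,W(j-1)\big),
$$
where $W$ is evaluated at $\phi_0$. By Lemma 5, $W^*\hat mW=\hat m+O(\varepsilon)$. Hence, again up to a scalar phase,
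$$
\mathcal U_n(\phi_0+s)=De^{-isT_n\hat m}+O\big(\varepsilon(1+|s|T_n)\big),\tag{10}
$$
where the diagonal unitary $D$ does not depend on $s$.

Cover $[0,1]$ by intervals of length $2\pi/T_n$, of total length $O(1)$. Consider one that contains an $(n-1)$-good point. On it, the ratio of any two diagonal entries of $De^{-isT_n\hat m}$ is uniformly distributed on the circle. All these entries are thus $2\gamma$-separated, except on a fraction $O(N^2\gamma)$ of the interval. Where they are, (10) shows that the eigenvalues of $\mathcal U_n$ are $\gamma$-separated. Summing over the intervals and over $n\le N$ gives measure $O(N^3\gamma)$, which is (a).

On the same intervals $\omega_n=ae^{isT_n}+O(\varepsilon)$, with $|a|=1$. This gives (b).

For (c), divide $[0,1]$ into intervals of length between $N^7/T_n$ and $2N^7/T_n$. By (a), those containing no good point have total length $O(N^{-6})$. On each of the others apply (10) to $n$ and $n+1$. Since $T_{n+1}/T_n=g+O(g^{-2n})$,
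$$
X_n=(ae^{ix},be^{igx})+O(N^{-6}),\qquad |a|=|b|=1,
$$
where $x=sT_n$ covers an interval of length at least $N^7$.

The first $J$ points of a golden rotation have discrepancy $O(\log J/J)$. By Koksma's inequality [18], the mean of $f(X_n)$ on the interval is therefore $\langle f\rangle+O(N^{-6}\|f\|_{\rm Lip})$.

Finally, since $\|\hat m\|\le N$, the function $X_{n'}(\phi)$ has Lipschitz constant $O(NT_{n'})$. It varies by $O(N^8g^{-n_0})=O(N^{-6})$ on each interval. Summing over the intervals proves (c). ∎

### C. The upper bound

For unitary matrices with off-diagonal parts $O(\varepsilon)$, matrix multiplication gives
$$
\omega(Y'Y)=\omega(Y')\omega(Y)+O(\varepsilon^2),\qquad \zeta(Y'Y)=\zeta(Y)+\omega(Y)\zeta(Y')+O(\varepsilon^2).\tag{11}
$$
Let $\phi$ be good. Applied to (1), these rules give
$$
\omega_{n+1}=\omega_n\omega_{n-1}+O(\varepsilon^2),\qquad \zeta_{n+1}=\zeta_n+\omega_n\zeta_{n-1}+O(\varepsilon^2).\tag{12}
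$$
Applied to the two sides of (2), and combined with (4), they give
$$
\big|(1-\omega_n)\zeta_{n+1}-(1-\omega_{n+1})\zeta_n\big|=k\,\Big|\sin\frac{h(2\phi+1)}4\Big|+O(\varepsilon^2).\tag{13}
$$
The error in (13) does not accumulate with $n$, because (2) is exact.

Put $d_n=|1-\omega_n|$. By Lemma 6(b), after removing a set of measure $o(1)$ we may assume that $d_n\ge N^{-2}$ for $n\le N$, and that $d_n\ge N^{-1/4}$ for $n\le n_0+1$. By (13), the numbers $c_n=\zeta_n/(1-\omega_n)$ satisfy
$$
|c_{n+1}-c_n|\le\frac{2k}{d_nd_{n+1}},\qquad c_1=O(kN^{1/4}).
$$
For $t\le F_N$, apply (11) to the product (8), whose partial products are also of the form $W(t')$. With $\Omega_0=1$ and $\Omega_i=\omega_{n_1}\cdots\omega_{n_i}$,
$$
\zeta(W(t))=\sum_{i=1}^r(\Omega_{i-1}-\Omega_i)\,c_{n_i}+O(N\varepsilon^2).
$$
We have $|\Omega_i|\le1$, and the indices $n_i$ are monotone. Summation by parts therefore yields
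$$
|\zeta(W(t))|\le Ck\Big(N^{1/4}+\sum_{1\le n<N}\frac1{d_nd_{n+1}}\Big).
$$

The terms with $n\le n_0$ contribute $O(N^{1/2}\log N)$ to the sum. For the others use Lemma 6(c) with $f_1=1$ and
$$
f(\omega,\omega')=\frac1{\max(|1-\omega|,N^{-2})\,\max(|1-\omega'|,N^{-2})} .
$$
Here $\|f\|_{\rm Lip}=O(N^6)$ and $\langle f\rangle=O(\log^2N)$. By Markov's inequality, the sum is $O(N\log^3N)$ outside a set of measure $o(1)$.

The same argument applies to the site $-1$. With (9), this proves the upper bound in (7).

### D. The lower bound

We find a generation at which two consecutive phases are close to one, and show that it forces a large amplitude.

Let $\rho=N^{-1/2}\log N$. Choose $0\le f\le1$ supported where $|1-\omega|,|1-\omega'|\le\rho$, with $\langle f\rangle\asymp\rho^2$ and $\|f\|_{\rm Lip}=O(1/\rho)$. Let $\Sigma$ be the sum of $f(X_n)$ over the multiples $n$ of $n_0$ in $[2n_0,N-n_0]$.

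By Lemma 6(c), $\Sigma$ has mean of order $\rho^2N/n_0\asymp\log N$ and variance $O(\log N)$. By Chebyshev's inequality, $\Sigma>0$ outside a set of measure $o(1)$. For each remaining good flux there is an $n$ in this range with
$$
d_n,\ d_{n+1}\le\rho .
$$

Put $r=\lceil\log(1/\rho)/\log g\rceil$, which is less than $n_0-1$, and $z=\max_{1\le j\le N}|\zeta_j|$. Iterating the first relation of (12) forwards and backwards gives $d_j=O(\rho g^{|j-n|})$ for $|j-n|\le r$. In this range the second relation becomes
$$
\zeta_{j+1}=\zeta_j+\zeta_{j-1}+b_j,\qquad b_j=O\big(z\rho g^{|j-n|}+\varepsilon^2\big).
$$
The combinations $\zeta_j^+=\zeta_j+\zeta_{j-1}/g$ and $\zeta_j^-=\zeta_j-g\zeta_{j-1}$ obey
$$
\zeta^+_{j+1}=g\zeta_j^++b_j,\qquad \zeta_{j+1}^-=-\zeta_j^-/g+b_j .
$$
Solving the first from the future and the second from the past,
$$
\zeta^+_{n+1}=g^{-r}\zeta^+_{n+1+r}-\sum_{i=1}^rg^{-i}b_{n+i},\qquad \zeta^-_{n+1}=(-g)^{-r}\zeta^-_{n+1-r}+\sum_{i=0}^{r-1}(-g)^{-i}b_{n-i}.
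$$
Both are $O(z\rho\log N+\varepsilon^2)$, and hence so are $\zeta_n$ and $\zeta_{n+1}$. Substitution in (13) gives
$$
k\,\Big|\sin\frac{h(2\phi+1)}4\Big|=O\big(z\rho^2\log N+\varepsilon^2\big)=O\Big(\frac{z\log^3N}N+\frac k{N^2}\Big).
$$
Since $h\ne0$, the modulus of the sine exceeds $(\log N)^{-1/2}$ outside a set of measure $o(1)$. Thus $z\ge c\,kN(\log N)^{-7/2}$. Together with (9), this proves the lower bound in (7), and Theorem 2. ∎

## V. Conclusions

The Fibonacci kicked rotator contains a critical kicked Harper operator as an exact invariant. Its two couplings are equal whatever the kick strength, and this self-duality prevents localization. The model therefore differs from the rotator with smooth quasi-periodic modulation of the kicks, for which a localized phase is found at small $k$ [19].

Theorem 2 modifies the weak-kick picture of [5]. In its range, and at a typical flux, the overall slope of a doubly logarithmic plot is
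$$
\frac{\log[\ell(t)/\ell(1)]}{\log t}=(1+o(1))\frac{\log\log t}{\log t},
$$
since $\ell(1)=k/\sqrt2$. To leading order this slope depends on the observation time and not on $k$. A law $t^\beta$ with $\beta\sim k^{2/3}$ would leave the width asymptotically unchanged over this range, whereas it grows by an unbounded factor.

Theorem 2 and the Proposition also bracket the lifetime of the initial state. For $h\notin2\pi\mathbb Z$, small $k$ and most fluxes, the time needed to lose a fixed small fraction of it lies between $\exp(k^{-1/40})$ and $\exp(Ck^{-2})$.

Several questions remain open. Theorem 1 gives no rate of growth, and it does not decide a prescribed flux such as $\phi=0$. Theorem 2 is asymptotic in small $k$ and concerns typical fluxes rather than flux averages, so it does not contradict the data of [5] at $k\ge0.125$. We have not determined the growth exponents as $t\to\infty$ at fixed $k$, nor whether the reported threshold near $k=2$ is a true transition.
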